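# Partial regularity for fully nonlinear second-order mean field games with local couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-dependent mean field games (MFG) in which the players control a uniformly elliptic diffusion and pay an increasing local cost of congestion. The dimension $d$ is arbitrary, the Cordes condition is not assumed, and there is no upper bound on the growth of the coupling. For smooth Hamiltonians with bounded second derivatives, we prove that the unique weak solution is of class $C^\infty$, with positive density, outside a closed set of parabolic Hausdorff dimension at most $d$, that is, of codimension at least two. For nondifferentiable Hamiltonians, the value function has a second-order expansion outside a set of positive codimension, and the solution is smooth near every such point at which its Hessian lies in the smooth region of the Hamiltonian. Both results follow from an $\varepsilon$-regularity theorem, whose proof shows that regions of high density are negligible in a blow-up, however fast the coupling grows.

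**Keywords.** Mean field games, fully nonlinear, local couplings, partial regularity, partial differential inclusions.

**Mathematics Subject Classification.** 35Q89, 35B65, 35K55, 49N60.

## 1 Introduction

### 1.1 Fully nonlinear mean field games

Mean field games [17, 19] describe the equilibria of large populations by a Hamilton–Jacobi–Bellman (HJB) equation for the value function $u$, coupled to a Kolmogorov–Fokker–Planck (KFP) equation for the density $m$. If the players choose their volatility, the Hamiltonian depends on the Hessian of $u$. Our model problem, posed on $\Omega_T=\mathbb T^d\times(0,T)$, is

$$
\begin{aligned}
-\partial_tu+H(D^2u)&=F(m)+V, & u(\cdot,T)&=u_T,\\
\partial_tm-D^2{:}(\bar a m)&=0, & m(\cdot,0)&=m_I,\\
-\bar a&\in\partial H(D^2u).
\end{aligned}\tag{1.1}
$$

Here $H$ is convex and uniformly elliptic, and $F$ is an increasing function such as $m^\alpha$. The last line says that the diffusion matrix $\bar a$ is an optimal choice. It becomes an equation wherever $H$ is differentiable.

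Lacker [18] constructed equilibria with controlled volatility by probabilistic methods. Chowdhury, Jakobsen and Krupski [8] treated Hamiltonians that are scalar functions of one fixed operator. Sales and Smears [21] analysed stationary systems with nondifferentiable Hamiltonians, written as partial differential inclusions as in (1.1). They proved existence for completely continuous couplings under the Cordes condition, and uniqueness for strictly monotone ones. Their sequel [22] handles nonseparable Hamiltonians by means of viscosity–variational inequality solutions.

Local couplings have no compactness or smoothing effect, and far less is known about them. For stationary problems, Andrade and Pimentel [1] obtained Sobolev and $C^{1,\alpha}$ estimates for $u$ in certain ranges of exponents; see also [4]. These estimates do not give continuity of $D^2u$ or of $m$. Goffi's survey [14, Open problem 3.4] lists classical solvability with controlled diffusion and power couplings as open.

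The difficulty is that neither equation improves the other. The Evans–Krylov theory gives a Hölder Hessian only if $F(m)$ is Hölder continuous. The KFP equation gives a Hölder density only if $\bar a$, and so essentially $D^2u$, is Hölder continuous. Without such information, it yields little more than $m\in L^1$.

### 1.2 Regularity for local couplings and main results

Stationary versions of (1.1) are Euler–Lagrange equations of convex functionals of the Hessian, and such functionals can have singular minimizers even when they are uniformly convex [3]. It is therefore natural to ask how large the set of singular points can be.

Theorem 3.2 shows that, for smooth Hamiltonians with bounded second derivatives, this set has parabolic codimension at least two. The result holds in every dimension and on every time horizon. It covers all powers $m^\alpha$, $\alpha>0$, and couplings of arbitrarily fast growth. Points of vacuum are counted as singular, so the theorem also bounds the set on which $m$ vanishes.

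Theorem 3.3 covers nondifferentiable Hamiltonians. Outside a set of positive codimension, the solution can fail to be smooth only at points where $D^2u$ is a nonsmooth point of $H$. To our knowledge, these are the first partial regularity theorems for MFG with controlled diffusion.

The closest results concern elliptic functionals of the Hessian with uniformly convex integrands; see Bhattacharya and Skorobogatova [2]. Their hypotheses fail for (1.1). The associated integrand need not be strictly convex. It grows at most linearly in some directions and, for power couplings, superlinearly in others.

### 1.3 Approach to the analysis and further contributions

We measure the distance from a solution to a quadratic polynomial and a constant density by the Lasry–Lions monotonicity expression, and prove that this excess decays by a blow-up argument in the manner of [10]. The main obstacle is the set $S$ where the density is large. The Caccioppoli identity contains the integral of $m|\nabla w|$ over $S$, where $w$ is $u$ minus the polynomial. No Sobolev estimate for $w$ is available in a space dual to that of $m$.

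Three observations overcome this.

1. Convexity of $H$ makes $w$ a subsolution of an equation with constant coefficients. Hence $w$ is bounded above, up to a small error, by a heat potential of $F(m)\mathbf 1_S$. The maximum principle bounds it below.
2. Monotonicity gives $m(z)F(m(z'))\le m(z)F(m(z))+m(z')F(m(z'))$. This controls a power greater than one of the potential, integrated against $m$, with no growth condition.
3. Testing the KFP equation with a convex function of $w$ transfers this gain to $\nabla w$. The test functions are of the kind used by Boccardo and Gallouët [5].

To bound the singular set, we also need a pointwise Evans–Krylov estimate for right-hand sides whose positive part is merely integrable, and an argument that excludes vacuum. The weak formulation follows Cardaliaguet, Graber, Porretta and Tonon [7]. The translation estimate is of the type used in [19, 15].

Section 2 formulates the problem and Section 3 states the results. Section 4 collects parabolic estimates, and Section 5 constructs the solution. Section 6 proves $\varepsilon$-regularity, and Section 7 estimates the singular set. Appendix A contains the passage from Hölder continuity to smoothness.

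## 2 Notation and formulation of the problem

For $z=(x,t)$, let $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. The mean of $g$ over $Q_r(z)$ is $\langle g\rangle_{z,r}$, or $\langle g\rangle_r$ if the centre is understood. Radii are small, and the cylinders considered lie in $\Omega_T$. Hölder spaces and the Hausdorff dimension $\dim_{\mathcal P}$ refer to the metric $\max(|x|,|t|^{1/2})$, so that $\dim_{\mathcal P}\Omega_T=d+2$.

A *quadratic* is a polynomial of degree at most two in $x$ plus a multiple of $t$. We set
$$L_a=-\partial_t-a{:}D^2,\qquad q=d+3,\qquad \kappa=\frac1{d+2},$$
so that the conjugate exponent of $q$ is $1+\kappa$. For $h\in\mathbb R^d$, let $\delta_hg=g(x+h,t)-g(x,t)$. We write $g^s$ for the average of $g$ over $B_s(x)\times(t,t+s^2)$ against a rescaled smooth probability kernel.

### 2.1 The Hamiltonian and the coupling

Let $\mathcal A$ be a compact convex set of symmetric matrices with $\lambda I\le a\le\Lambda I$, where $\lambda>0$. Let $\ell:\mathcal A\to\mathbb R$ be bounded, convex and lower semicontinuous, and put
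$$H(M)=\max_{a\in\mathcal A}\{-a{:}M-\ell(a)\}.\tag{2.1}$$
Every uniformly elliptic Bellman operator with a compact control set and continuous, $x$-independent data takes this form after convexification. Define the optimality gap
$$\mathcal G(a,M)=H(M)+a{:}M+\ell(a)\ge0 .$$
It vanishes exactly when $-a\in\partial H(M)$. If $-\partial_tu+H(D^2u)=f$, then
$$L_au=f+\ell(a)-\mathcal G(a,D^2u)\qquad(a\in\mathcal A).\tag{2.2}$$

Where $H$ is differentiable, write $a_M=-H'(M)$. Suppose that $H'$ is globally Lipschitz, or that $M$ stays in a compact set near which $H$ is $C^2$. Then $H(M+N)\le H(M)-a_M{:}N+C|N|^2$ for all $N$. Inserting this in $\mathcal G(a,M+N)\ge0$ and optimizing in $N$ gives
$$\mathcal G(a,M)\ge c|a-a_M|^2.\tag{2.3}$$

**Assumption 2.1.** The functions $V$ on $\overline{\Omega}_T$ and $u_T,m_I$ on $\mathbb T^d$ are smooth, with $m_I>0$ and $\int m_I=1$. The coupling $F:[0,\infty)\to[0,\infty)$ is locally Hölder continuous, and smooth with $F'>0$ on $(0,\infty)$. For some $c>0$ and $p\ge1$,
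$$F(s)-F(s')\ge c\Big(\frac{s-s'}{1+s}\Big)^p\qquad(0\le s'\le s).\tag{2.4}$$

Examples are $m^\alpha$ for any $\alpha>0$, $\log(1+m)$, and iterated exponentials. Condition (2.4) is only a lower bound. It implies that $F$ is unbounded and that
$$|s-s'|\le C\big[(s-s')(F(s)-F(s'))\big]^{\frac1{p+1}}(1+s+s')^{\frac p{p+1}}.\tag{2.5}$$
The Hamiltonian (2.1) and Assumption 2.1 are in force throughout.

### 2.2 Weak solutions

A *flow* is a pair $(m,\bar a)$, with $0\le m\in L^1(\Omega_T)$ and $\bar a:\Omega_T\to\mathcal A$ measurable, such that
$$\int_{\Omega_T}mL_{\bar a}\varphi=\int_{\mathbb T^d}m_I\varphi(\cdot,0)\qquad\text{for all smooth }\varphi\text{ with }\varphi(\cdot,T)=0.\tag{2.6}$$
Each $m(\cdot,t)$ then has mass one. The cost of a flow for a running cost $f$ is
$$\mathcal C_f(m,\bar a)=\int_{\mathbb T^d}m_Iu_T+\int_{\Omega_T}m\big(f+\ell(\bar a)+\bar a{:}D^2u_T\big).$$
The terms containing $u_T$ add up to the terminal cost. For smooth $\varphi$ with $\varphi(\cdot,T)=u_T$,
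$$\mathcal C_f(m,\bar a)-\int m_I\varphi(\cdot,0)=\int_{\Omega_T}m\big(f+\ell(\bar a)-L_{\bar a}\varphi\big).\tag{2.7}$$

Given $u\in L^\infty(0,T;L^1)$ and $f\in L^1(\Omega_T)$, extend them to $t\ge T$ by $u_T$ and $\|H(D^2u_T)\|_\infty$ respectively. We call $u$ a *subsolution for $f$* if $L_au\le f+\ell(a)$ in distributions on $\mathbb T^d\times(0,\infty)$, for every $a\in\mathcal A$. The function $t\mapsto\int m_Iu(\cdot,t)$ then has bounded variation on $(0,T)$. Let $I(u)$ be its limit at $t=0$.

A pair $(u,m)$ is a *weak solution* of (1.1) if, for some $\bar a$ and with $f=F(m)+V$,

- $(m,\bar a)$ is a flow and $mF(m)\in L^1(\Omega_T)$;
- $u$ is a subsolution for $f$;
- $\mathcal C_f(m,\bar a)\le I(u)$.

For smooth pairs with $m>0$ and $u(\cdot,T)=u_T$, identity (2.7) shows that this is equivalent to (1.1).

## 3 Main results

We first record that the problem is well posed.

**Theorem 3.1 (Existence and uniqueness).** *Problem (1.1) has exactly one weak solution $(u,m)$, and $m>0$ almost everywhere.*

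A point is *regular* if, in some neighbourhood of it, $u$ and $m$ are $C^\infty$, $m$ is positive, and the equations in (1.1) hold classically with $\bar a=-H'(D^2u)$. The remaining points form a relatively closed set $\Sigma\subset\Omega_T$.

**Theorem 3.2 (Partial regularity).** *If $H$ is $C^\infty$ with bounded second derivatives, then $\dim_{\mathcal P}\Sigma\le d$.*

Admissible examples include $\log\sum_i\exp(-a_i{:}M-\ell_i)$, for arbitrary positive definite $a_1,\dots,a_n$, and $\sqrt{1+|M|^2}-2\operatorname{Tr}M$. Theorem 3.2 is a special case of the next result, which needs no differentiability.

**Theorem 3.3 (General Hamiltonians).** *There is a set $N\subset\Omega_T$ with $\dim_{\mathcal P}N\le d+2-\frac1{p+1}$ such that the following holds at every $z\notin N$.*

1. *There are a quadratic $P_z$ and $\beta>0$ with $\langle|u-P_z|\rangle_{z,r}=O(r^{2+\beta})$ as $r\to0$.*
2. *If $H$ is $C^\infty$ near $D^2P_z$, then $z$ is regular.*

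*If $H'$ exists and is globally Lipschitz, one can take $\dim_{\mathcal P}N\le d$.*

**Remark.** With finitely many controls, $H$ is piecewise affine. If the optimal matrix for $D^2P_z$ is unique at a point $z\notin N$, then the players use this matrix throughout a neighbourhood of $z$, and the solution is smooth there.

The local statement behind these theorems is the following.

**Theorem 3.4 ($\varepsilon$-regularity).** *Let $H$ be $C^\infty$ near $M_*$, and let $m_*>0$. There is $\varepsilon_*>0$ with the following property. Suppose that $r\le\varepsilon_*$, that $P$ is a quadratic with $D^2P=M_*$ and $-\partial_tP+H(M_*)=F(m_*)+V(z_0)$, and that*
$$\big\langle r^{-2}|u-P|+|m-m_*|+|mF(m)-m_*F(m_*)|\big\rangle_{z_0,r}<\varepsilon_*.\tag{3.1}$$
*Then every point of $Q_{r/4}(z_0)$ is regular.*

## 4 Estimates for parabolic equations

### 4.1 Known results

We use the following standard facts. Below, $Q'\Subset Q$ are fixed concentric cylinders, and parabolic boundaries are those of the backward equation.

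**(P1)** [23, 9] For $f\in L^q$ and smooth terminal data, the periodic problem $-\partial_t\varphi+H(D^2\varphi)=f$ has a unique solution in $W^{2,1}_q$. If $\ell=0$ and the terminal data vanish, then $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le C\|f\|_q$.

**(P2)** [20, Chapter VII] Let $w\in W^{2,1}_{d+1,\rm loc}(Q)\cap C(\overline Q)$ satisfy $L_{\tilde a}w\le f$, with $\tilde a$ measurable and $\mathcal A$-valued. Then
$$\sup_Qw\le\sup_{\partial_pQ}w^++C\|f^+\|_{d+1},\qquad\sup_{Q'}w\le C\big(\|w^+\|_{L^1(Q)}+\|f^+\|_{d+1}\big).$$
This applies to the difference of a subsolution and a supersolution of an HJB equation.

**(P3)** [23] If $H(0)=0$, the Dirichlet problem for $-\partial_tv+H(D^2v)=0$ in $Q$ is solvable for continuous data, and $\|v\|_{C^{2,\bar\alpha}(Q')}\le C\|v\|_{L^\infty(Q)}$. The constants $\bar\alpha$ and $C$ do not depend on $\ell$.

**(P4)** [11] For constant $a\in\mathcal A$, the fundamental solution $\Gamma\ge0$ of $L_a$ satisfies $\Gamma,\nabla\Gamma\in L^{1+\kappa}_{\rm loc}$. The map $f\mapsto D^2\Gamma*f$ is bounded on $L^s$ for $1<s<\infty$, and is of weak type $(1,1)$.

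**(P5)** [16, Chapter XI] Suppose that the symbol of a constant-coefficient operator is homogeneous under $(\xi,\tau)\mapsto(s\xi,s^2\tau)$ and vanishes only at the origin. Then its null solutions are smooth, and each derivative is bounded in $Q'$ by the $L^1(Q)$ norm. The bounds are locally uniform in the coefficients.

### 4.2 Kolmogorov–Fokker–Planck equations

Part (a) of the next lemma is a weak form of the estimates of Krylov and of Fabes and Stroock [12].

**Lemma 4.1.** *Every flow has the following properties, with constants independent of the flow.*

(a) $\|m\|_{L^{1+\kappa}(\Omega_T)}\le C$ *and* $\langle m^{1+\kappa}\rangle_r^{1/(1+\kappa)}\le C\langle m\rangle_{2r}$.

(b) *For almost every $t$ with $|t-t_0|<r^2$, the mean of $m(\cdot,t)$ over $B_r(x_0)$ is at most $C\langle m\rangle_{z_0,2r}$.*

(c) $\langle m\rangle_r\ge cr^K$ *for some $K$, and $m>0$ almost everywhere.*

(d) *If $m$ is extended by zero and $|h|\le s\le1$, then*
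$$\|m(\cdot+(h,\tau))-m\|_1\le3\sup_{|h'|\le s}\|\delta_{h'}m\|_1+C|\tau|s^{-2}.$$

*Proof.* (a) Let $f\ge0$ be smooth. By (P1), applied to $-\varphi$, there is a solution of $-\partial_t\varphi+\min_{a\in\mathcal A}(-a{:}D^2\varphi)=f$ with zero terminal data. Extend $\varphi$ and $f$ by zero. Then $L_a\varphi^s\ge f^s$ for every $a$, so (2.6) gives $\int mf\le C\|f\|_q$.

For the local estimate, rescale to $r=1$ and take $f$ supported in $Q_1$. Construct $\varphi$ on a larger periodic cylinder and test with $\eta\varphi^s$, where $\eta$ is a cutoff in $Q_2$. This gives $\int mf\le C\|f\|_q\int_{Q_2}m$.

(b), (d) For smooth $\chi(x)$ we have
$$\frac{d}{dt}\int m\chi=\int m\bar a{:}D^2\chi.\tag{4.1}$$
Take $\chi$ to be a cutoff for (b), and a mollifier at scale $s$ for (d).

(c) Fix $t_1$, and set $s=r^2+t_1-t$, $\xi=|x-x_0|^2/s$ and $\varphi=s^{-j}(1-\xi)_+^3$. For $j$ large,
$$-L_{\bar a}\varphi\ge s^{-j-1}(1-\xi)_+\big[j(1-\xi)^2-3(\xi+2d\Lambda)(1-\xi)+24\lambda\xi\big]\ge0 .$$
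Hence $\int_{\mathbb R^d}m\varphi\,dx$ is nondecreasing on $(0,t_1)$. Since $m_I\ge c$, it follows that $\int_{B_r}m(\cdot,t_1)\ge cr^{2j}$.

At a density point of $\{m=0\}$, Hölder's inequality and (a) would give $\langle m\rangle_r=o(\langle m\rangle_{2r})$. This contradicts the polynomial lower bound. ∎

By (a), identities (2.6) and (2.7) extend to $\varphi\in W^{2,1}_q$. Moreover, every measurable $\bar a$ belongs to some flow: mollify $\bar a$, solve the smooth equation, and pass to a weak limit in $L^{1+\kappa}$.

### 4.3 Fully nonlinear HJB equations

**Lemma 4.2.** *Let $u\in W^{2,1}_q(Q_r)$ solve $-\partial_tu+H(D^2u)=f$. Let $P$ be a quadratic, let $f_0=-\partial_tP+H(D^2P)$, and let $\mathcal G(a,D^2P)=0$. With $A=\langle r^{-2}|u-P|+|f-f_0|\rangle_r$,*
$$\langle\mathcal G(a,D^2u)\rangle_{7r/8}\le CA,\qquad\langle\min(1,|D^2(u-P)|)\rangle_{r/2}\le C\sqrt A .$$
*The constant depends only on $d,\lambda,\Lambda$.*

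*Proof.* Take $r=1$ and $w=u-P$. By (2.2), $L_aw=f-f_0-\mathcal G(a,D^2u)$. Testing with a cutoff gives the first bound, so $\|L_aw\|_{L^1(Q_{7/8})}\le CA$. In $Q_{7/8}$, the function $w$ is the potential of $\mathbf 1_{Q_{7/8}}L_aw$ plus a null solution. By (P4) and (P5), $|\{|D^2w|>s\}\cap Q_{1/2}|\le CA/s$. Choose $s=\sqrt A$. ∎

The next lemma is the approximation step of Caffarelli's method [6]. Its point is that the positive part of the right-hand side need only be small in $L^1$.

**Lemma 4.3.** *There are $\theta_1,\alpha_1,\eta_1\in(0,1)$ and $C$, depending only on $d,\lambda,\Lambda$, with the following property. Let $H(0)=0$, and let $w\in W^{2,1}_q(Q_1)$ solve $-\partial_tw+H(D^2w)=g$, with*
$$\langle|w|\rangle_1\le2,\qquad\langle|g|\rangle_1+\langle(g^-)^{d+1}\rangle_1^{1/(d+1)}\le2\eta_1 .$$
*Then there is a quadratic $\Pi$, with coefficients bounded by $C$, such that $-\partial_t\Pi+H(D^2\Pi)=0$ and $\langle|w-\Pi|\rangle_{\theta_1}\le\theta_1^{2+\alpha_1}$.*

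*Proof.* The representation in the previous proof, with $P=0$, gives $\|w-w^s\|_{L^1(Q_{3/4})}\le Cs$ for small $s$. By convexity,
$$-\partial_tw^s+H(D^2w^s)\le g^s\le Cs^{-d-2}\eta_1 .$$
Put $\zeta=s+s^{-d-2}\eta_1$, and assume $\zeta\le1$. The local estimate in (P2), applied to $w^s-w$, shows that $w^s\le w+C\zeta$ in $Q_{2/3}$.

Let $v$ solve the homogeneous equation in $Q_{2/3}$ with boundary data $w^s$. The global estimate in (P2) gives
$$w^s-C\zeta\le v\le w+C\zeta .$$
Thus $\|v-w\|_{L^1(Q_{2/3})}\le C\zeta$. By (P2) and (P3), $v$ is bounded in $C^{2,\bar\alpha}(Q_{1/4})$. Its Taylor quadratic $\Pi$ at the origin satisfies
$$\langle|w-\Pi|\rangle_\theta\le C\theta^{2+\bar\alpha}+C\theta^{-d-2}\zeta .$$
Take $\alpha_1=\bar\alpha/2$, and choose $\theta_1$, $s$ and $\eta_1$ in this order. ∎

## 5 Existence, uniqueness and approximation

We shall repeatedly use the following inequality, valid for every nonnegative nondecreasing function $\phi$:
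$$s\phi(s')\le s\phi(s)+s'\phi(s').\tag{5.1}$$

**Lemma 5.1.** *Let $(m,\bar a)$ be a flow, let $\tilde m\ge0$, and suppose that $mF(m)$ and $\tilde mF(\tilde m)$ are integrable. Put $f=F(\tilde m)+V$. If $u$ is a subsolution for $f-\zeta$, with $0\le\zeta\in L^1$, then $I(u)+\int m\zeta\le\mathcal C_f(m,\bar a)$.*

*Proof.* We have $L_{\bar a}u^s\le f^s-\zeta^s+\ell(\bar a)$ pointwise, and $u^s(\cdot,T)\to u_T$ in $C^2$. Apply (2.7) to $u^s-u^s(\cdot,T)+u_T$ and let $s\to0$. By (5.1), $mF(\tilde m)^s\le mF(m)+(\tilde mF(\tilde m))^s$, and the right-hand side converges in $L^1$. Hence $\int mf^s\to\int mf$. Fatou's lemma handles $m\zeta^s$. ∎

For integers $k>F(0)$, let $F_k=\min(F,k)$.

**Proposition 5.2.** *For each $k$ there are $u_k\in W^{2,1}_q(\Omega_T)$ and a flow $(m_k,\bar a_k)$ that solve (1.1) with $F_k$ in place of $F$. The HJB equation and the inclusion hold almost everywhere. Along a subsequence,*
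$$u_k\to u,\quad m_k\to m,\quad F_k(m_k)\to F(m),\quad m_kF_k(m_k)\to mF(m)\quad\text{in }L^1(\Omega_T),$$
*and $\bar a_k\to\bar a$ weakly-$*$. The limit is a weak solution, and*
$$\int_{\Omega_T}\delta_hm\,\delta_hF(m)\le C|h|^2.\tag{5.2}$$
*If $H'$ is globally Lipschitz, then also*
$$\int_{\Omega_T}m|\delta_h\bar a|^2\le C|h|^2.\tag{5.3}$$

*Proof.* **Step 1: bounded couplings.** In the variables $(m,m\bar a)$, the flows form a convex, weakly compact subset of $L^{1+\kappa}$. The functional $\int_{\Omega_T}\int_0^mF_k+\mathcal C_V(m,\bar a)$ is convex and lower semicontinuous in these variables. Let $(m_k,\bar a_k)$ be a minimizer, and put $f_k=F_k(m_k)+V$. Differentiating along segments shows that $(m_k,\bar a_k)$ minimizes $\mathcal C_{f_k}$.

Let $u_k$ be given by (P1), with right-hand side $f_k$ and terminal data $u_T$. By (2.2) and (2.7), every flow satisfies
$$\mathcal C_{f_k}(m',a')=\int m_Iu_k(\cdot,0)+\int m'\mathcal G(a',D^2u_k).$$
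The last integral vanishes for a flow associated with a measurable optimal selection. It therefore vanishes for the minimizer. Since $m_k>0$, we obtain $\mathcal G(\bar a_k,D^2u_k)=0$ almost everywhere.

**Step 2: bounds.** Fix $a_0\in\mathcal A$. The flow with constant matrix $a_0$ has density at most $K_0=\max m_I$. Comparison with this flow gives
$$\int m_kF_k(m_k)\le C+K_0\int F_k(m_k)\le C+\tfrac12\int m_kF_k(m_k).$$
So $m_kF_k(m_k)$ is bounded in $L^1$, and $f_k$ is equi-integrable.

The maximum principle gives $u_k\ge-C$. Integrating (2.2), with $a=a_0$, over $\mathbb T^d\times(t,T)$ then bounds $\sup_t\|u_k(\cdot,t)\|_1$ and $\|L_{a_0}u_k\|_1$. By Duhamel's formula, $(u_k)$ is precompact in $L^1$.

**Step 3: translations.** Drop the index $k$, and mark translates by $h$ with a subscript. By (2.2),
$$L_{\bar a_h}\delta_hu=\delta_hf+\mathcal G(\bar a_h,D^2u),\qquad L_{\bar a}\delta_hu=\delta_hf-\mathcal G(\bar a,D^2u_h).$$
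Test the equations for $m_h$ and $m$ with $\delta_h(u-u_T)$ and subtract:
$$\int\big[\delta_hm\,\delta_hf+m_h\mathcal G(\bar a_h,D^2u)+m\mathcal G(\bar a,D^2u_h)\big]=\int\delta_hm_I\,\delta_h\big(u(\cdot,0)-u_T\big)-\int\delta_h(m\bar a){:}D^2\delta_hu_T .$$
In each term on the right, and in $\int\delta_hm\,\delta_hV$, one factor is smooth and the other is the difference of a function bounded in $L^1$. Moving both differences onto the smooth factor bounds these terms by $C|h|^2$. This proves (5.2) for $m_k$ and $F_k$. With (2.3), it also proves (5.3) for the approximations.

By (2.5), the truncations $\min(m_k,F^{-1}(k))$ have spatial differences of size $C|h|^{2/(p+1)}$ in $L^1$. They differ from $m_k$ by $o(1)$ in $L^1$, by Lemma 4.1(a). Lemma 4.1(d) now shows that $(m_k)$ is precompact in $L^1$.

**Step 4: the limit.** Extract a subsequence along which $u_k$ and $m_k$ converge in $L^1$ and almost everywhere, and $\bar a_k$ converges weakly-$*$. Then $f_k\to f=F(m)+V$ in $L^1$, the pair $(m,\bar a)$ is a flow, and $u$ is a subsolution for $f$. Estimates (5.2) and (5.3) pass to the limit by lower semicontinuity.

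Testing $L_{a_0}u_k\le f_k+\ell(a_0)$ against $m_I$ on $(0,t)$, and using Step 2, gives $\limsup\int m_Iu_k(\cdot,0)\le I(u)$. Therefore
$$\mathcal C_f(m,\bar a)\le\liminf\mathcal C_{f_k}(m_k,\bar a_k)\le\limsup\mathcal C_{f_k}(m_k,\bar a_k)\le I(u)\le\mathcal C_f(m,\bar a),$$
the last inequality being Lemma 5.1. So $(u,m)$ is a weak solution. Each term of the cost is lower semicontinuous, so each term converges. In particular $\int m_kF_k(m_k)\to\int mF(m)$, and Scheffé's lemma gives convergence in $L^1$. ∎

*Proof of Theorem 3.1.* Only uniqueness remains. Let $(u_i,m_i)$, $i=1,2$, be weak solutions, with matrices $\bar a_i$ and running costs $f_i$. Lemma 5.1 gives
$$\mathcal C_{f_1}(m_1,\bar a_1)\le\mathcal C_{f_1}(m_2,\bar a_2),$$
and the same with the indices exchanged. Adding, we find $\int(m_1-m_2)(F(m_1)-F(m_2))\le0$. Hence $m_1=m_2=m$.

By Kato's inequality, $\max(u_1,u_2)$ is a subsolution for $f=f_1$. Hence $u_1+(1-e^{-t})(u_2-u_1)^+$ is a subsolution for $f-e^{-t}(u_2-u_1)^+$, and it has the same value of $I$ as $u_1$. Lemma 5.1 gives $\int me^{-t}(u_2-u_1)^+\le0$. Since $m>0$, we have $u_2\le u_1$, and symmetry finishes the proof. ∎

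## 6 Decay of the excess

Fix $M_*$ and $m_*$ as in Theorem 3.4. Until the end of Section 6.1, $(u,m,\bar a)$ denotes one of the approximations of Proposition 5.2, with $k\ge F(3m_*)$. No constant depends on $k$.

A *reference state at $z$* is a pair $R=(P,\mu)$, consisting of a quadratic and a positive number, such that
$$-\partial_tP+H(D^2P)=F(\mu)+V(z).$$
We use only states for which $\rho(R)=|D^2P-M_*|+|\mu-m_*|$ is small. Write $a_P=a_{D^2P}$ and
$$w=u-P,\qquad g=F_k(m)-F(\mu),\qquad b=\mathcal G(a_P,D^2u),\qquad b'=\mathcal G(\bar a,D^2P).$$
With $\nu=V-V(z)$, identity (2.2) gives
$$L_{a_P}w=g+\nu-b,\qquad L_{\bar a}w=g+\nu+b'.\tag{6.1}$$
The excess is
$$\mathcal E(z,r,R)=\langle E_R\rangle_{z,r}+\big(r^{-2}\langle|w|\rangle_{z,r}\big)^2+r,\qquad E_R=(m-\mu)g+\mu b+mb'.$$
All three terms of $E_R$ are nonnegative.

### 6.1 The blow-up argument

**Proposition 6.1.** *There are $\theta\in(0,\frac14)$, $\varepsilon_0>0$ and $C_0$ such that, whenever $\rho(R)\le\varepsilon_0$ and $\mathcal E(z,r,R)\le\varepsilon_0^2$, some reference state $R'$ at $z$ satisfies*
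$$\mathcal E(z,\theta r,R')\le\tfrac14\mathcal E(z,r,R),\qquad\rho(R')\le\rho(R)+C_0\,\mathcal E(z,r,R)^{1/2}.$$

*Proof.* The constants $\theta$ and $C_0$ are specified in Step 5, in terms of the fixed data alone. Suppose that no $\varepsilon_0$ works. Then the conclusion fails along a sequence of choices of $k,z,r,R$ for which $\rho(R)\to0$ and $\varepsilon^2=\mathcal E(z,r,R)\to0$. We suppress the index of the sequence and pass freely to subsequences.

Rescale $Q_r(z)$ to $Q_1$, dividing $u$ and $P$ by $r^2$. The equations keep their form, and $|\nu|\le Cr\le C\varepsilon^2$.

**Step 1: basic bounds.** Let $S=\{m>3m_*\}\cap Q_1$ and $S^c=Q_1\setminus S$. On $S$ we have $m-\mu\ge cm$ and $g\ge c$. On $S^c$, $|g|$ is comparable to $|m-\mu|$. Hence
$$\int_Sm(1+g)+\int_{S^c}\big(|m-\mu|^2+g^2\big)+\int_{Q_1}(b+mb')\le C\varepsilon^2.\tag{6.2}$$
The set $\{m<m_*/4\}$ has measure $O(\varepsilon^2)$, so (2.3) gives
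$$\int_{Q_1}|\bar a-a_P|^2\le C\varepsilon^2.\tag{6.3}$$
Let $Y=(m-\mu,\ m\bar a-\mu a_P)$. On $S$, $|Y|\le Cm$. On $S^c$, $Y$ is bounded and has $L^2$ norm $O(\varepsilon)$.

**Step 2: decomposition.** Let $\Gamma$ be the fundamental solution of $L_{a_P}$. Write
$$w=\varepsilon v_\varepsilon+W-Z,\qquad W=\Gamma*(g\mathbf 1_S)\ge0,\qquad Z=\Gamma*(b\mathbf 1_{Q_1})\ge0 .$$
By (6.2) and (P4),
$$\big\||W|+|Z|+|\nabla W|+|\nabla Z|\big\|_{L^{1+\kappa}(Q_1)}\le C\varepsilon^2,\tag{6.4}$$
and $D^2(W-Z)/\varepsilon\to0$ in measure.

The remainder satisfies $L_{a_P}(\varepsilon v_\varepsilon)=g\mathbf 1_{S^c}+\nu$ and $\|v_\varepsilon\|_{L^1(Q_1)}\le C$. So $v_\varepsilon$ is bounded in $W^{2,1}_2(Q_{7/8})$. It converges weakly there to some $v$, and $v_\varepsilon,\nabla v_\varepsilon$ converge strongly in $L^2$.

The function $g\mathbf 1_{S^c}+\nu$ is bounded and tends to zero in $L^2$, hence in $L^{d+1}$. By (P2), $\varepsilon v_\varepsilon\to0$ uniformly in $Q_{7/8}$. The second equation in (6.1) gives $L_{\bar a}(-w)\le g^-+|\nu|$, and $g^-$ vanishes on $S$. Another application of (P2) yields
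$$-o(1)\le w\le o(1)+W\qquad\text{uniformly in }Q_{7/8}.\tag{6.5}$$

**Step 3: the limiting system.** Let $n$ be the weak $L^2$ limit of $(m-\mu)\mathbf 1_{S^c}/\varepsilon$. Taylor's formula and (6.2) give $g\mathbf 1_{S^c}/\varepsilon\rightharpoonup F'(m_*)n$.

Put $a_*=a_{M_*}$ and $\mathbb H=H''(M_*)$. We have $D^2w/\varepsilon-D^2v_\varepsilon\to0$ in measure in $Q_{7/8}$, and $\bar a=-H'(D^2u)$ wherever $D^2u$ is close to $M_*$. Therefore $(\bar a-a_P)/\varepsilon+\mathbb HD^2v_\varepsilon\to0$ in measure. By (6.3), this sequence also tends to zero weakly in $L^2$. It follows that
$$Y\mathbf 1_{S^c}/\varepsilon\rightharpoonup Y_\infty=(n,\ na_*-m_*\mathbb HD^2v)\quad\text{in }L^2(Q_{7/8}),$$
while $Y\mathbf 1_S/\varepsilon\to0$ in $L^1$. Passing to the limit in the equations for $v_\varepsilon$ and $m$, we obtain
$$L_{a_*}v=F'(m_*)n,\qquad\partial_tn-D^2{:}\big(na_*-m_*\mathbb HD^2v\big)=0.\tag{6.6}$$
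Eliminating $n$ gives an equation for $v$ with symbol
$$\tau^2+(a_*\xi\cdot\xi)^2+m_*F'(m_*)\,\mathbb H(\xi\otimes\xi){:}(\xi\otimes\xi)\ge\tau^2+\lambda^2|\xi|^4.\tag{6.7}$$
By (P5), $v$ and $n$ are smooth. Their derivatives in $Q_{3/4}$ are bounded by constants that depend only on the fixed data and the order of differentiation.

**Step 4: the region of high density is negligible.** We claim that
$$\int_{S\cap Q_{1/2}}m\big(|w|+|\nabla w|\big)=o(\varepsilon^2).\tag{6.8}$$
By Hölder's inequality, $W^{1+\kappa}\le\|g\mathbf 1_S\|_1^\kappa\,\Gamma^{1+\kappa}*(g\mathbf 1_S)$. By (5.1), $m(y)g(y')\le m(y)g(y)+m(y')g(y')$ for $y,y'\in S$. Since $\Gamma^{1+\kappa}$ is locally integrable,
$$\int_SmW^{1+\kappa}\le C\varepsilon^{2\kappa}\int_Smg\le C\varepsilon^{2+2\kappa}.\tag{6.9}$$

Let $\tilde w=w-\varepsilon v$ and $\Theta(s)=\min(s^2,|s|^{1+\kappa})$. On $S$ we use (6.5), (6.2) and (6.9). On $S^c$ we use $\tilde w=\varepsilon(v_\varepsilon-v)+W-Z$ and (6.4). The result is
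$$\int_{S\cap Q_{3/4}}m|\tilde w|^{1+\kappa}+\int_{Q_{3/4}}(1+m)\Theta(\tilde w)=o(\varepsilon^2).\tag{6.10}$$
Hölder's inequality and (6.2) now give $\int_{S\cap Q_{3/4}}m|\tilde w|=o(\varepsilon^2)$.

To treat the gradient, fix $\delta\in(0,1)$ and define $\Psi$ by
$$\Psi(0)=\Psi'(0)=0,\qquad\Psi''(s)=(1+|s|/\delta)^{-1-\kappa}.$$
Then $|\Psi'(s)|\le\min(|s|,\delta/\kappa)$ and $\Psi+(\Psi')^2/\Psi''\le C_\delta\Theta$. Let $\eta$ be a cutoff in $Q_{3/4}$ equal to one on $Q_{1/2}$. Testing the KFP equation with $\eta^2\Psi(\tilde w)$ gives
$$\int m\eta^2\Psi''\,\bar a\nabla\tilde w\cdot\nabla\tilde w=\int m\big(\eta^2\Psi'L_{\bar a}\tilde w+\Psi L_{\bar a}(\eta^2)-4\eta\Psi'\,\bar a\nabla\eta\cdot\nabla\tilde w\big).$$
By (6.1), $|L_{\bar a}\tilde w|\le|g|+b'+C\varepsilon$. Young's inequality therefore yields
$$\int m\eta^2\Psi''|\nabla\tilde w|^2\le C\int_{Q_{3/4}}m|\Psi'|\big(|g|+b'+\varepsilon\big)+C_\delta\int_{Q_{3/4}}m\Theta(\tilde w).$$
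In the first integral on the right, the term containing $b'$ and the part over $S$ are at most $C\delta\varepsilon^2$, by (6.2). The rest is at most $C\varepsilon\|\Theta(\tilde w)\|_{L^1(Q_{3/4})}^{1/2}=o(\varepsilon^2)$. Thus the left-hand side is at most $C\delta\varepsilon^2+o(\varepsilon^2)$.

On the other hand, (6.2) and (6.10) show that
$$\int_{S\cap Q_{1/2}}\frac m{\Psi''(\tilde w)}\le C\varepsilon^2+o(\varepsilon^2),$$
with $C$ independent of $\delta$. By Cauchy–Schwarz,
$$\limsup\varepsilon^{-2}\int_{S\cap Q_{1/2}}m|\nabla\tilde w|\le C\sqrt\delta .$$
Let $\delta\to0$. The contribution of $\varepsilon v$ to (6.8) is $O(\varepsilon^3)$, so the claim is proved.

**Step 5: the new reference state.** Let $\Pi$ be the Taylor quadratic of $v$ at the origin. Put
$$\mu'=\mu+\varepsilon n(0),\qquad P'=P+\varepsilon\Pi+ct,$$
with the constant $c$ chosen so that $R'=(P',\mu')$ is a reference state. The first equation of (6.6), evaluated at the origin, shows that $c=o(\varepsilon)$. The bounds of Step 3 give $\rho(R')\le\rho(R)+C_0\varepsilon$, which fixes $C_0$.

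Let $w'=u-P'$ and $Y'=(m-\mu',\ m\bar a-\mu'a_{P'})$. Then $Y'-Y$ is a constant equal to $-\varepsilon Y_\infty(0)+o(\varepsilon)$. By (6.1) for $R'$,
$$mL_{\bar a}w'-\mu'L_{a_{P'}}w'=E_{R'}+(m-\mu')\nu .$$
Let $\eta$ be a standard cutoff in $Q_{2\theta}$ equal to one on $Q_\theta$. Both $(m,\bar a)$ and $(\mu',a_{P'})$ solve the KFP equation. Testing them with $\eta w'$ gives the Caccioppoli identity
$$\int\eta E_{R'}=\int J(Y',w')-\int\eta(m-\mu')\nu,$$
where
$$J\big((y_0,y_1),\varphi\big)=y_0\varphi\,\partial_t\eta+y_1{:}\big(2\nabla\eta\otimes\nabla\varphi+\varphi D^2\eta\big).$$

The integral containing $\nu$ is $O(\varepsilon^3)$. The part of $\int J$ over $S$ is $o(\varepsilon^2)$, by (6.8). On $S^c$, $Y'$ is bounded and tends to zero in $L^q$, so (6.4) shows that $W-Z$ contributes $o(\varepsilon^2)$. What remains is a product of a weakly and a strongly convergent sequence in $L^2$. Hence
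$$\lim\varepsilon^{-2}\int\eta E_{R'}=\int J\big(Y_\infty-Y_\infty(0),\,v-\Pi\big)\le C\theta^{d+4}.$$
Here we used $|Y_\infty-Y_\infty(0)|\le C\theta$, $|v-\Pi|\le C\theta^3$ and $|\nabla(v-\Pi)|\le C\theta^2$ in $Q_{2\theta}$.

Also $\varepsilon^{-1}\langle|w'|\rangle_\theta\to\langle|v-\Pi|\rangle_\theta\le C\theta^3$, and $\theta r\le\theta\varepsilon^2$. In the original variables,
$$\limsup\varepsilon^{-2}\mathcal E(z,\theta r,R')\le C_1\theta^2+\theta,$$
where $C_1$ depends only on the fixed data. Choosing $\theta$ with $C_1\theta^2+\theta<\frac14$ gives a contradiction. ∎

### 6.2 Proof of Theorem 3.4

By Proposition 5.2, inequality (3.1) holds for $u_k,m_k,F_k$ when $k$ is large. Use the notation above for $R=(P,m_*)$. Separating the cases $m_k\le3m_*$ and $m_k>3m_*$, we obtain
$$\langle|g|+(m_k-m_*)g\rangle_r\le C\varepsilon_* .$$
Lemma 4.2 gives $\langle b\rangle_{r/2}\le C\varepsilon_*$ and $\langle\min(1,|D^2w|)\rangle_{r/2}\le C\sqrt{\varepsilon_*}$. The function $b'$ is bounded, and $b+b'=(a_P-\bar a_k){:}D^2w$. Thus $b'\le C\min(1,|D^2w|)$, and $\langle m_kb'\rangle_{r/2}\le C\sqrt{\varepsilon_*}$.

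Let $z=(x_z,t_z)\in Q_{r/4}(z_0)$. Subtracting $(V(z)-V(z_0))(t-t_z)$ from $P$ produces a reference state $R_0$ at $z$, with
$$\rho(R_0)=0,\qquad\mathcal E(z,r/4,R_0)\le C\sqrt{\varepsilon_*}.$$
If $\varepsilon_*$ is small, Proposition 6.1 can be iterated indefinitely. With $r_i=\theta^ir/4$, it yields states $R_i=(P_i,\mu_i)$ such that $\rho(R_i)\le C\varepsilon_*^{1/4}$ and, by (6.2),
$$\big\langle r_i^{-2}|u_k-P_i|+|m_k-\mu_i|\big\rangle_{z,r_i}\le C2^{-i}.$$

By Campanato's characterization, $(u_k,m_k)$ is bounded in $C^{2,\alpha}\times C^\alpha$ locally in $Q_{r/4}(z_0)$, for some $\alpha>0$. Moreover, $(D^2u_k,m_k)$ stays within $C\varepsilon_*^{1/4}$ of $(M_*,m_*)$. The limit inherits these properties, and it solves the equations with $\bar a=-H'(D^2u)$. Lemma A.1 completes the proof. ∎

## 7 Size of the singular set

From now on, $(u,m,\bar a)$ is the limit constructed in Proposition 5.2. Exponents denoted by $\beta$ are positive. They, and the constants, may depend on the point and may change from line to line.

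### 7.1 Lebesgue points with a rate

We need a covering observation. Suppose that $\varphi_r\ge0$ and $\int_{\Omega_T}\varphi_r\le Cr^\sigma$ for dyadic $r$. By Vitali's lemma, the set where $\langle\varphi_r\rangle_{z,r}>r^\delta$ is covered by $Cr^{\sigma-\delta-d-2}$ cylinders of radius $5r$. Sum over $r$, and then let $\delta\to0$. It follows that, for $z$ outside a set of dimension at most $d+2-\sigma$, there is $\beta>0$ with $\langle\varphi_r\rangle_{z,r}=O(r^\beta)$.

**Lemma 7.1.** *There is a set $N$, with the dimension bounds of Theorem 3.3, such that for each $z_0\notin N$ there is $m_0\in[0,\infty)$ with*
$$\big\langle|m-m_0|+|F(m)-F(m_0)|+|mF(m)-m_0F(m_0)|\big\rangle_{z_0,r}=O(r^\beta).\tag{7.1}$$

*Proof.* Let $\omega(r)$ be the mean, over $|t-t_0|<r^2$ and $x,y\in B_r(x_0)$, of
$$\big(m(x,t)-m(y,t)\big)\big(F(m(x,t))-F(m(y,t))\big).$$
If $H'$ is globally Lipschitz, add $m(x,t)|\bar a(x,t)-\bar a(y,t)|^2$ to this integrand. Apply the covering observation to the integrands of (5.2) and (5.3), averaged over $|h|<2r$. Outside a set of dimension at most $d$, we get $\omega(r)=O(r^\beta)$.

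We next show that
$$\big\langle|m-\langle m\rangle_r|\big\rangle_r\le Cr^\beta\big(1+\langle m\rangle_r\big).\tag{7.2}$$

*Lipschitz $H'$.* By (2.5) and Hölder's inequality, the mean spatial oscillations of both $m$ and $m\bar a$ in $Q_r$ are bounded by the right-hand side of (7.2). Take a smooth probability density $\chi$ at scale $r$, supported in $B_r(x_0)$. In (4.1) we may subtract from $m\bar a$ its mean over $B_r(x_0)$. Hence the oscillation in time of $\int m\chi$ has the same bound, and (7.2) follows. No further points need to be removed.

*General $H$.* By (5.2) and (2.5), $\|\delta_hm\|_1\le C|h|^{2/(p+1)}$. Let $\varphi_r(z)=\langle|m-m(z)|\rangle_{z,2r}$, with $m$ extended by zero. Lemma 4.1(d), with $s=\sqrt r$, gives $\int\varphi_r\le Cr^{1/(p+1)}$. Thus (7.2) holds outside a further set of dimension at most $d+2-\frac1{p+1}$.

In both cases, $|\langle m\rangle_{r/2}-\langle m\rangle_r|\le Cr^\beta(1+\langle m\rangle_r)$. The means therefore converge to a finite limit $m_0$, and $\langle|m-m_0|\rangle_r=O(r^\beta)$.

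By Lemma 4.1(b), there is $K_1\ge1+m_0$ such that $m(\cdot,t)\le2K_1$ on at least half of $B_r(x_0)$, for small $r$ and almost every $t$ with $|t-t_0|<r^2$. If $s\ge4K_1$ and $s'\le2K_1$, then $(s-s')(F(s)-F(s'))\ge csF(s)$. Consequently,
$$\big\langle mF(m)\mathbf 1_{\{m\ge4K_1\}}\big\rangle_r\le C\omega(r).$$
On $[0,4K_1]$, the functions $F(s)$ and $sF(s)$ are Hölder continuous. These two facts give (7.1). ∎

### 7.2 Second-order expansions

**Lemma 7.2.** *If (7.1) holds, there is a quadratic $P$ with $-\partial_tP+H(D^2P)=F(m_0)+V(z_0)$ and $\langle|u-P|\rangle_r=O(r^{2+\beta})$.*

*Proof.* Put $f=F(m)+V$ and $f_0=F(m_0)+V(z_0)$. Since $(f-f_0)^-$ is bounded, (7.1) gives
$$\langle|f-f_0|\rangle_r+\big\langle((f-f_0)^-)^{d+1}\big\rangle_r^{1/(d+1)}\le C_2r^\gamma$$
for some $\gamma\in(0,\alpha_1]$ and all $r\le r_0$. Let $r_i=\theta_1^ir_0$ and $A_i=Ar_i^\gamma$. We construct quadratics $P_i$ with
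$$-\partial_tP_i+H(D^2P_i)=f_0,\qquad\langle|u-P_i|\rangle_{r_i}\le A_ir_i^2 .$$
Choose $P_0$ satisfying the equation. Then choose $A\ge C_2/\eta_1$ so large that the bound holds for $i=0$.

Given $P_i$, rescale $(u_k-P_i)/(A_ir_i^2)$ from $Q_{r_i}(z_0)$ to $Q_1$. It solves an HJB equation with Hamiltonian
$$M\mapsto\frac{H(D^2P_i+A_iM)-H(D^2P_i)}{A_i},$$
which has the form (2.1) and vanishes at zero. The right-hand side is the rescaling of $(f_k-f_0)/A_i$. We have $u_k\to u$ and $f_k\to f$ in $L^1$, and the $f_k$ are uniformly bounded below. So Lemma 4.3 applies for all large $k$.

Let $k\to\infty$ along a subsequence on which the resulting quadratics converge. This gives $P_{i+1}$, with $P_{i+1}-P_i$ equal to $A_ir_i^2$ times the rescaling of a bounded quadratic. Summing these differences shows that the $P_i$ converge to the required $P$. ∎

### 7.3 Exclusion of vacuum

**Lemma 7.3.** *In the situation of Lemma 7.2, if $H$ is $C^2$ near $D^2P$, then $m_0>0$.*

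*Proof.* We have $|\bar a_k-a_P|\le C\min(1,|D^2(u_k-P)|)$. Combine Lemma 4.2 with Hölder's inequality and Lemma 4.1(a), and let $k\to\infty$. This gives
$$\langle m|\bar a-a_P|\rangle_{r/2}=o(\langle m\rangle_r)\qquad(r\to0).\tag{7.3}$$

Suppose that $m_0=0$, and write $\gamma_j=\langle m\rangle_{2^{-j}}$ for $j\ge j_0$. By Lemma 4.1(c) and (7.1),
$$c2^{-Kj}\le\gamma_j\le C2^{-\beta j},$$
where we may take $\beta\le1$. Call $j$ a *record* if $2^{(K+1)j}\gamma_j\ge2^{(K+1)i}\gamma_i$ for all $j_0\le i\le j$. The lower bound implies that there are infinitely many records.

We claim that $\gamma_{j+1}/\gamma_j\to1$ along the records. For a record $j$, the function
$$\gamma_j^{-1}\,m\big(z_0+(2^{-j}x,4^{-j}t)\big)$$
has mean one on $Q_1$, and mean at most $2^{(K+1)i}$ on $Q_{2^i}$ for $0\le i\le j-j_0$. By (7.3), every limit of these functions, in the sense of measures, is a nonnegative solution of $\partial_th=a_P{:}D^2h$ on $\mathbb R^{d+1}$ with polynomial growth. By (P5), $h$ is a polynomial.

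The leading parabolically homogeneous part of $h$ is also a nonnegative solution. If its degree were positive, it would vanish at the origin. By the strong maximum principle it would then vanish for $t<0$, and so everywhere. Hence $h\equiv1$, which proves the claim.

For every sufficiently large record $j$, we therefore have $\gamma_{j+1}\ge2^{-\beta/2}\gamma_j$. This makes $j+1$ a record as well. By induction, $\gamma_j\ge c2^{-\beta j/2}$, contradicting the upper bound. ∎

*Proof of Theorems 3.2 and 3.3.* Let $N$ be given by Lemma 7.1, and let $z_0\notin N$. Lemma 7.2 provides the quadratic $P_{z_0}$. If $H$ is smooth near $D^2P_{z_0}$, then $m_0>0$ by Lemma 7.3. With $M_*=D^2P_{z_0}$ and $m_*=m_0$, the left-hand side of (3.1) tends to zero with $r$. Theorem 3.4 shows that $z_0$ is regular. This proves Theorem 3.3. Under the hypotheses of Theorem 3.2, it gives $\Sigma\subset N$ and $\dim_{\mathcal P}N\le d$. ∎

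## Conclusion

For smooth uniformly elliptic Hamiltonians with bounded second derivatives, equilibria with controlled diffusion and local congestion are classical outside a closed set of codimension at least two. This requires no smallness of the data and no restriction on the dimension or on the growth of the coupling from above. For general Bellman operators, smoothness can fail only on a set of positive codimension or where the Hessian meets the nonsmooth set of $H$.

We have not shown that the bound $d$ is optimal, and we have not studied the solution at points where players mix several controls. The results are interior ones. Boundaries, controlled drifts and $x$-dependent control sets are left for further work.

## Appendix A. Higher regularity

**Lemma A.1.** *Let $(u,m)\in C^{2,\alpha}\times C^\alpha$ solve the equations of (1.1) in a cylinder, the second in distributions. If $(D^2u,m)$ is uniformly close enough to $(M_*,m_*)$, then $u$ and $m$ are smooth.*

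*Proof.* Consider the linear system
$$L_{A_1}v-cn=f,\qquad\partial_tn-D^2{:}\big(nA_2-\mathbb AD^2v+\Phi\big)=0.\tag{A.1}$$
Assume that the coefficients $(A_1,A_2,c,\mathbb A)$ are in $C^\alpha$ and are uniformly close to $(a_*,a_*,F'(m_*),m_*\mathbb H)$. We claim that $X=(D^2v,\partial_tv,n)$ satisfies
$$\|X\|_{C^\alpha(Q')}\le C\big(\|X\|_{L^2(Q)}+\|f\|_{C^\alpha(Q)}+\|\Phi\|_{C^\alpha(Q)}\big).\tag{A.2}$$

Freeze the coefficients and the data at the centre of a cylinder $Q_r$. The determinant of the frozen symbol is a small perturbation of (6.7), so it vanishes only at the origin. Solve the frozen system on $\mathbb R^{d+1}$ by the Fourier transform, with the freezing errors, restricted to $Q_r$, as data. By Plancherel's theorem, the corresponding vector $X_1$ satisfies
$$\langle|X_1|^2\rangle_r\le Cr^{2\alpha}\big(\langle|X|^2\rangle_r+\|f\|_{C^\alpha}^2+\|\Phi\|_{C^\alpha}^2\big).$$
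In $Q_r$, the components of $X_2=X-X_1$ are null solutions of the determinant operator. By (P5), for $s\le r$,
$$\langle|X_2|^2\rangle_s\le C\langle|X_2|^2\rangle_r,\qquad\big\langle|X_2-\langle X_2\rangle_s|^2\big\rangle_s\le C(s/r)^2\big\langle|X_2-\langle X_2\rangle_r|^2\big\rangle_r .$$
Campanato's iteration [13, Chapter III] now gives (A.2).

The pair $\delta_h(u,m)/|h|^\gamma$ solves (A.1), with $f=\delta_hV/|h|^\gamma$ and $\Phi=0$. Its coefficients are built from averages of $H'$, $H''$ and $F'$ along segments, and they are bounded in $C^\alpha$ uniformly in $h$. Start with $\gamma=\alpha$. Each application of (A.2) increases the available spatial Hölder exponent by a fixed amount, as in [6, Section 5.3]. After finitely many steps we can take $\gamma=1$, and so the first spatial derivatives of $(D^2u,m)$ lie in $C^\alpha$.

Higher spatial derivatives solve (A.1), with $f$ and $\Phi$ depending smoothly on derivatives of lower order. Repeating the argument shows that all spatial derivatives are Hölder continuous. The equations then give all derivatives in time. ∎
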